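# The topology of the uniton moduli spaces and the sharp energy gap

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal H_{N,k}$ be the space of harmonic maps $\varphi:S^2=\mathbb P^1\to U(N)$ with $\varphi(\infty)=I$ and energy $\frac12\int|\varphi^{-1}d\varphi|^2=8\pi k$, where $|A|^2=\operatorname{tr}AA^*$. Spaces of harmonic maps carry the $C^\infty$ topology.

Let $P_{N,k}$ be the space of data $\alpha,\gamma,\delta\in\operatorname{End}\mathbb C^k$, $a:\mathbb C^k\to\mathbb C^N$, $b:\mathbb C^N\to\mathbb C^k$ satisfying

$$[\gamma,\alpha]=ba,\quad[\delta,\alpha]=\gamma,\quad[\delta,\gamma]=0,\quad a\delta=0,\quad\delta b=0,\tag{1}$$

$$\operatorname{rank}\begin{pmatrix}\gamma\\ z-\alpha\\ a\end{pmatrix}=\operatorname{rank}\begin{pmatrix}\gamma& z-\alpha& b\end{pmatrix}=k\quad\text{for all }z\in\mathbb C.\tag{2}$$

The matrix $\gamma$ is automatically nilpotent, since $\operatorname{tr}\gamma^j=\operatorname{tr}[\delta,\alpha\gamma^{j-1}]=0$.

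### Previous results

Anand [An1, Theorems A and B] gave a closed formula for all unitons in terms of these data and identified $\mathcal H_{N,k}$ with $P_{N,k}/GL_k$. (His $k/2$ is our $k$, and we have rescaled $b$.) He raised two problems. The first is to determine the topology of the moduli space; some low-dimensional cases are in [An2]. The second is to generalise his Corollary 8.4, that uniton number 2 forces $k\ge4$.

Later parametrisations, due to Burstall–Guest [BG] and Ferreira–Simões–Wood [FSW], describe all harmonic spheres one discrete type at a time. They do not describe how the types fit together.

Path components of spaces of harmonic spheres are known for the following targets:

- $S^n$, by Loo, Verdier and Kotani (see [GO]), with fundamental groups computed in [FGKO];
- $\mathbb CP^n$, by Guest–Ohnita [GO] and Crawford [Cr].

For deformation results on other classical targets see [Oh], and for $U(N)$ see [Gu, §2]. I claim no novelty for connectedness in the cases treated in these works. I know of no earlier determination of the components or homotopy groups of $\mathcal H_{N,k}$ for general $N$ and $k$.

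### New results

The first theorem strengthens Anand's Theorem B. The quotient description is his, and the connectivity statement is new.

**Theorem 1.** *Let $N\ge2$ and $k\ge1$. Then $P_{N,k}\to\mathcal H_{N,k}$ is a principal $GL_k$-bundle whose total space is $(2N-4)$-connected but not $(2N-3)$-connected. Consequently $\mathcal H_{N,k}$ is path connected,*
$$\pi_i(\mathcal H_{N,k})\cong\pi_{i-1}(U(k))\qquad(1\le i\le 2N-4),$$
*and $H^*(\mathcal H_{N,k};\mathbb Z)$ agrees with $\mathbb Z[c_1,\dots,c_k]$ in degrees $\le 2N-4$.*

The range is independent of the energy and is optimal for every $N$ and $k$. In particular $\pi_1=0$ and $\pi_2=\mathbb Z$ for all $N\ge3$ and $k\ge1$.

Give Grassmannians the metric induced by the Cartan embedding $\pi-\pi^\perp$. Define the degree of a map to be minus the first Chern number of the pulled-back tautological bundle.

**Theorem 2.** *Let $p,q\ge2$ and $k_0,k_1\ge0$. The space of based harmonic maps $S^2\to Gr_p(\mathbb C^{p+q})$ of energy $8\pi(k_0+k_1)$ and degree $k_0-k_1$ has a $(2\min(p,q)-3)$-connected map to $BU(k_0)\times BU(k_1)$. Every based harmonic map lies in one of these spaces.*

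**Theorem 3.** *Let $M$ be a simply connected irreducible compact symmetric space, for example a simply connected compact simple Lie group. Two harmonic maps $S^2\to M$ are joined by a path of harmonic maps if and only if they are homotopic and have the same energy. If $M$ is not Hermitian, equality of energies suffices.*

The case $M=\mathbb CP^n$ is quoted from [GO, Cr]. All other cases are proved here by one argument.

**Theorem 4.** *Let $n\ge1$ and $k$ be integers. There is a harmonic map $S^2\to U(N)$ of uniton number $n$ and energy $8\pi k$ if and only if*
$$n\le N-1\qquad\text{and}\qquad k\ge\frac{n(n+1)(n+2)}6 .$$

The bound $n\le N-1$ is Uhlenbeck's [Uh]. The energy bound for $n=2$ is Anand's.

Deforming harmonic maps by loop group actions is an idea of Guest and Ohnita [GO]. The difficulty is that limits of such deformations can lose energy by bubbling. We prevent this by first applying a generic dressing transformation, using dimension counts in the style of Kleiman's transversality theorem. The counts take place in the dressing group, so singularities of the moduli space play no role.

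## 2. Background

Put $L_0=\mathbb C[[\lambda]]^N$. A *lattice* is a $\mathbb C[[\lambda]]$-module $W$ with $\lambda^rL_0\subset W\subset\lambda^{-r}L_0$ for some $r$. We regard it as a $\lambda$-invariant subspace of
$$H=\lambda^{-r}L_0/\lambda^rL_0=H_-\oplus H_+ .$$
Here $H_-$ is spanned by the negative powers of $\lambda$ and $H_+$ by the others. We write $H_{\le j}$ for the span of the powers $\le j$, and define $H_{\ge j}$ and $H_{>j}$ similarly.

A holomorphic family of lattices $W:\mathbb P^1\to Gr(H)$ is *horizontal* if $\lambda\partial_z$ preserves its local sections. It is *based* if $W(\infty)=L_0$. Its degree is $-c_1(W/\lambda^rL_0)$.

**(A) The Grassmannian model** [Uh, Se, Va, PS]. A based harmonic map $\varphi:S^2\to U(N)$ has a unique extended solution $\Phi$ with $\Phi_\lambda(\infty)=I$ and
$$\Phi_\lambda^{-1}d\Phi_\lambda=\tfrac12(1-\lambda^{-1})\varphi^{-1}\partial\varphi+\tfrac12(1-\lambda)\varphi^{-1}\bar\partial\varphi .$$
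It is a Laurent polynomial in $\lambda$, with $\Phi_1=I$ and $\Phi_{-1}=\varphi$. The extended solution of $\varphi^{-1}$ is $\Phi_{-\lambda}\varphi^{-1}$. Every lattice is $cL_0$ for a unique unitary Laurent polynomial loop $c$ with $c(1)=I$.

For $r\ge N$, the map $\varphi\mapsto W=\Phi L_0$ is a homeomorphism onto the space of based horizontal curves in $Gr(H)$, with the topology of uniform convergence. The energy of $\varphi$ is $8\pi\deg W$. The uniton number is the least $n$ such that $\lambda^nL\subset W(z)\subset L$ for some constant lattice $L$ and all $z$. It is at most $N-1$.

**(B) Realisation theory** [KFA, MH]. Let $H_\pm$ be any finite-dimensional spaces and let $V=\mathbb C^k$. A triple $\alpha:V\to V$, $B:H_+\to V$, $C:V\to H_-$ is *minimal* if $C\xi\ne0$ for every eigenvector $\xi$ of $\alpha$ and $\eta B\neq0$ for every eigencovector $\eta$. The formula
$$W(z)=\{u+C\xi:\ u\in H_+,\ \xi\in V,\ (z-\alpha)\xi=Bu\}\tag{3}$$
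makes the minimal triples a principal $GL(V)$-bundle over the space of holomorphic maps $W:\mathbb P^1\to Gr(H_+\oplus H_-)$ of degree $k$ with $W(\infty)=H_+$. Off the spectrum of $\alpha$, $W(z)$ is the graph of $T=CRB$, where $R=(z-\alpha)^{-1}$.

We also need the infinitesimal form of uniqueness.

**(C)** *A variation $(\dot\alpha,\dot B,\dot C)$ of a minimal triple has $\dot T=0$ if and only if it equals $([\epsilon,\alpha],\epsilon B,-C\epsilon)$ for some $\epsilon$. The first two components determine $\epsilon$.*

Indeed, minimality says that the vectors $\alpha^jBu$ span $V$ and that $\bigcap_i\ker C\alpha^i=0$. If $\dot T=0$, all the $C\alpha^iB$ have zero variation. Hence $\epsilon(\alpha^jBu)=(\alpha^jB)^{\cdot}u$ is well defined, and it has the required properties. The converse is immediate.

## 3. Monad data

We need Anand's correspondence as a topological statement, together with the dressing action on it. We therefore derive it from (A)–(C). The link between monads and curves in loop groups goes back to Atiyah [At].

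Fix $r\ge\max(N,k)$. Let $\iota:\mathbb C^N\to H_+$ be the inclusion of the constants, and let $\rho:H_-\to\mathbb C^N$ take the coefficient of $\lambda^{-1}$. Multiplication by $\lambda$ on $H$ has diagonal blocks $\Lambda_\pm:H_\pm\to H_\pm$ and one off-diagonal block $\iota\rho$.

For a minimal triple put $b=B\iota$ and $a=\rho C$. The curve (3) is $\lambda$-invariant if and only if
$$T\iota\rho T+T\Lambda_+-\Lambda_-T=0 .$$
By (C), this holds if and only if there is a (unique) $\gamma$ with
$$[\gamma,\alpha]=ba,\qquad\gamma B=B\Lambda_+,\qquad C\gamma=\Lambda_-C.\tag{4}$$

Such a curve is horizontal if and only if $(\Lambda_--T\iota\rho)T'=0$. Since $Rba=\gamma-R\gamma(z-\alpha)$, this expression equals $-CR\gamma RB$. By (C), it vanishes if and only if there is a (unique) $\delta$ with
$$[\delta,\alpha]=\gamma,\qquad\delta B=0,\qquad C\delta=0.\tag{5}$$

In that case $[\delta,\gamma]B=0$ and $[[\delta,\gamma],\alpha]=[\delta,ba]=0$, so $[\delta,\gamma]=0$. Thus (1) holds, and (4) gives
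$$B(\lambda^jv)=\gamma^jbv,\qquad C\xi=\sum_{j=1}^r\lambda^{-j}a\gamma^{j-1}\xi.\tag{6}$$
Conversely, (1) and (6) imply (4) and (5), because $\gamma^r=0$.

Given these equations, minimality is equivalent to (2). Indeed, the nilpotent map $\gamma$ preserves $\ker(z-\alpha)\cap\ker C$. So this space is nonzero exactly when $\gamma$, $z-\alpha$ and $a$ have a common null vector. The other half is dual.

The matrices $\gamma$ and $\delta$ depend continuously on the triple, being the unique solutions of linear systems. Hence **$P_{N,k}\to\mathcal H_{N,k}$ is a principal $GL_k$-bundle.**

### Grassmannians

Write $\mathbb C^N=U_0\oplus U_1$, with summands of dimensions $p$ and $q$, and let $J=(-1)^i$ on $U_i$. Based harmonic maps $\psi$ into the Cartan-embedded Grassmannian correspond to based harmonic maps $\varphi=J\psi$ with $J\varphi J=\varphi^{-1}$.

By (A), this condition is equivalent to $J\Phi_{-\lambda}=\Phi_\lambda J\varphi$. That in turn is equivalent to invariance of $W$ under the involution $w(\lambda)\mapsto Jw(-\lambda)$. Then $W=W^0\oplus W^1$ splits into eigenspaces, of degrees $k_0$ and $k_1$ say.

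The involution sends $\Phi v$ to $\Phi\psi v$ for $v\in\mathbb C^N$. So the pulled-back tautological bundle is $W^0/\lambda W^1$, and $\deg\psi=k_0-k_1$.

Apply (B) to $W^0$ and $W^1$ separately. We obtain $V=V_0\oplus V_1$ with $\dim V_i=k_i$, such that $\alpha,B,C$ are even. Then $b$ is even and $a$ is odd. By uniqueness in (4) and (5), $\gamma$ and $\delta$ are odd. Conversely, data with these parities give an invariant curve, by (6).

### A common setting

Let $m=1$ or $2$, and grade $\mathbb C^N=\bigoplus U_i$ and $V=\bigoplus V_i$ by $\mathbb Z/m$. Grade $H=\bigoplus H^i$ by giving $\lambda$ degree 1. Let $P\subset P_{N,k}$ consist of the data in which $\alpha,b$ have degree 0 and $\gamma,\delta,a$ have degree 1.

We have shown that $P$ is a principal $\prod GL(V_i)$-bundle over the space in Theorem 1 (for $m=1$) or Theorem 2 (for $m=2$).

The *dressing group* $\Gamma$ consists of the matrices $h=I+\lambda h_1+\dots$ modulo $\lambda^{2r}$ that preserve the grading of $H$. It is an affine space. The action $W\mapsto hW$ preserves based horizontal curves and their degrees.

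In terms of the blocks $h_{++}$, $h_{--}$ and $h_{+-}:H_-\to H_+$ of $h$, formula (3) shows that $hW$ is realised by the minimal triple
$$(\alpha-Bh_{++}^{-1}h_{+-}C,\ \ Bh_{++}^{-1},\ \ h_{--}C).\tag{7}$$
This lifts the action to $P$. The group $G_0=\prod GL(U_i)$ also acts on $P$, by $(a,b)\mapsto(ga,bg^{-1})$.

## 4. The connectivity theorem

Put $N_i=\dim U_i$ and $\nu=\min N_i$. Assume $\nu\ge2$ and $V\ne0$.

**Theorem 5.** *The space $P$ is $(2\nu-4)$-connected.*

Let $\mathcal A$ be the vector space of all triples $y=(\alpha,a,b)$ of degrees $0,1,0$, with no equations imposed. Write $x\mapsto y(x)$ for the forgetful map $P\to\mathcal A$.

Call $y$ *minimal* if it satisfies the condition in (B) with $b,a$ in place of $B,C$. This implies (2) for every $\gamma$. Put
$$\mu(y)=\max_{i,z}\dim\ker(z-\alpha)|_{V_i}.$$

Fix coordinates on each $U_i$. For $0\le s\le N_i$, call $y$ *$(i,s)$-split* if both of the following hold:

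1. for each eigenvector $\xi\in V_{i-1}$ of $\alpha$, one of the first $s$ coordinates of $a\xi\in U_i$ is nonzero;
2. for each eigencovector $\eta\in V_i^*$ of $\alpha$, one of the last $N_i-s$ coordinates of $\eta b\in U_i^*$ is nonzero.

These conditions are Zariski open. Let $\mathcal A^\circ$ be the set of $y$ that, for each $i$, are $(i,s)$-split for some $s$. Such $y$ are minimal. Let $P^\circ\subset P$ be the preimage of $\mathcal A^\circ$.

**Lemma 6.** *There is a continuous map $F:\mathcal A^\circ\to P$ such that the inclusion $P^\circ\to P$ is homotopic to $x\mapsto F(y(x))$.*

*Proof.* Fix $i$. Condition 1 persists when $s$ increases, and condition 2 persists when $s$ decreases. So the $s$ for which a given $y\in\mathcal A^\circ$ is $(i,s)$-split form an interval $[s_0,s_1]$.

Choose a partition of unity $(\chi_s)$ on $\mathcal A^\circ$ subordinate to the $(i,s)$-split sets, and put
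$$c_i(y)=\sum_s\chi_s(y)(s+\tfrac12)\in[s_0+\tfrac12,\ s_1+\tfrac12].$$
Let $\Delta(y)$ act on $U_i$ as $\operatorname{diag}(c_i(y)-j)_{1\le j\le N_i}$. Its first $s_0$ entries are positive and its last $N_i-s_1$ entries are negative. For $t\in[0,1]$ set
$$D_\pm(t)=\tfrac12\left(\sqrt{\Delta^2+4t}\pm\Delta\right),\qquad\text{so that}\qquad D_-(t)D_+(t)=tI .$$

The triple $(\alpha,D_+(t)a,bD_-(t))$ is minimal for every $t$. For $t>0$ this holds because $D_\pm(t)$ are invertible. For $t=0$ it follows from condition 1 at $s_0$ and condition 2 at $s_1$. Therefore
$$F(y)=(\alpha,\,0,\,0,\,D_+(0)a,\,bD_-(0))$$
lies in $P$ for every $y\in\mathcal A^\circ$. For $x\in P^\circ$, the data
$$x_t=(\alpha,\ t\gamma,\ t\delta,\ D_+(t)a,\ bD_-(t))$$
satisfy (1) and (2). We have $x_0=F(y(x))$ and $x_1=D_+(1)\cdot x$. The path $D_+(1)^\tau\cdot x$, $0\le\tau\le1$, completes the homotopy. ∎

It remains to show that $\mathcal A^\circ$ and $P^\circ$ are large. Codimensions below are complex codimensions of constructible sets.

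**Lemma 7.** *If $y$ is minimal, then $\{g\in G_0:gy\notin\mathcal A^\circ\}$ has codimension at least $\nu-1-2(\mu(y)-1)$.*

*Proof.* Suppose that for some $i$, the triple $gy$ is $(i,s)$-split for no $s$. By minimality, condition 1 holds at $N_i$ and condition 2 holds at $0$. Let $s$ be least such that condition 1 holds. Then $s\ge1$, condition 1 fails at $s-1$, and condition 2 fails at $s$.

So there are an eigenvector $\xi\in V_{i-1}$ and an eigencovector $\eta\in V_i^*$ such that $v=ga\xi$ and $\omega=\eta bg^{-1}$ satisfy
$$v_j=0\ \ (j<s),\qquad\omega_j=0\ \ (j>s).\tag{8}$$

Fix $\xi$ and $\eta$, and put $c=\eta ba\xi$. As $g$ varies, $(v,\omega)$ runs through the orbit $\{v\neq0,\ \omega\ne0,\ \omega v=c\}$, which has dimension $2N_i-1$. The pairs satisfying (8) have $N_i+1$ remaining coordinates, subject to $v_s\omega_s=c$. Hence (8) has codimension at least $N_i-1$ in $G_0$.

Finally, the pairs $([\xi],[\eta])$ form a set of dimension at most $2(\mu(y)-1)$. ∎

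**Lemma 8.** *(a) In $\mathcal A$, the non-minimal triples have codimension at least $\nu$. The minimal triples with $\mu=e$ have codimension at least $e^2-1$.*

*(b) For each $x\in P$, the preimages of these sets under the map $\Gamma\to\mathcal A$, $h\mapsto y(hx)$, satisfy the same bounds.*

*Proof.* (a) Put $k_i=\dim V_i$. The pairs $(z,[\xi])$ with $\xi\in V_i$ form a variety of dimension $k_i$. For each pair, the equations $(z-\alpha)\xi=0$ and $a\xi=0$ impose $k_i+N_{i+1}$ independent conditions. Covectors are treated in the same way.

The pairs $(z,\Xi)$ with $\Xi\subset V_i$ of dimension $e$ form a variety of dimension $1+e(k_i-e)$. The equation $(z-\alpha)\Xi=0$ imposes $ek_i$ conditions. This gives the second bound.

(b) Let $W$ be the curve of $x$, and put $d_i=\dim H_+^i=\dim W^i(z)$. Write $\alpha,B,C,a,b$ for the data of $hx$. By (3), $C$ gives an isomorphism
$$\ker(z-\alpha)\cong hW(z)\cap H_-,\tag{9}$$
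under which $a$ corresponds to $\rho$.

*Eigenvectors.* Suppose $a$ kills an eigenvector, which we may take homogeneous. By (9), there are $z$, $i$ and $0\ne w\in W^i(z)$ with $hw\in H_{\le-2}$.

Fix $w$, with lowest term $\lambda^jv$. The map $h\mapsto hw$ is an affine surjection from $\Gamma$ onto $\lambda^jv+H^i_{>j}$, as one sees by solving successively for $h_1v,h_2v,\dots$. So the set of $h$ with $hw\in H_{\le-2}$ is empty if $j\ge-1$. Otherwise it has codimension
$$\dim H^i_{\ge-1}=d_i+N_{i+1}.$$
The pairs $(z,[w])$ form a variety of dimension $d_i$. So these $h$ form a set of codimension at least $\nu$.

*Eigencovectors.* Suppose $\eta(z-\alpha)=0$ and $\eta b=0$, with $\eta\ne0$ homogeneous. The functional $\eta B\circ\mathrm{pr}_+$ on $H$ is nonzero, and it annihilates both $hW(z)$ and $H_{\le0}$.

Identify $H^*$ with $H$ by the pairing $\operatorname{Res}u^Tv\,d\lambda$. The functional becomes a nonzero homogeneous element of $h^{-T}W(z)^\perp\cap H_{\le-2}$. Now $W^\perp$ is a graded curve with $W^\perp(\infty)=H_+$, and $h\mapsto h^{-T}$ is an automorphism of $\Gamma$. So the preceding count applies.

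*Multiplicity.* Suppose $y(hx)$ is minimal and $\mu=e$. By (9), some $W^i(z)$ contains a subspace $\Xi$ of dimension $e$ such that $h\Xi\subset H_-$ and $\rho$ is injective on $h\Xi$.

Fix $\Xi$, and suppose that some $h^0\in\Gamma$ has these two properties. Put $\Xi_0=h^0\Xi$ and write $h=(I+n)h^0$. The condition $h\Xi\subset H_-$ says that $n$ lies in the kernel of the linear map
$$n\longmapsto\mathrm{pr}_+\circ n|_{\Xi_0}\in\operatorname{Hom}(\Xi_0,H^i_+).$$
For $0\le j<r$, the image of $n=\lambda^{j+1}n_{j+1}$ is $\lambda^jn_{j+1}\rho$ plus lower powers of $\lambda$. Since $\rho$ is injective on $\Xi_0$, induction on $j$ shows that the linear map is onto. Its kernel therefore has codimension $ed_i$.

The pairs $(z,\Xi)$ form a variety of dimension $1+e(d_i-e)$. This leaves codimension at least $e^2-1$. ∎

**Proof of Theorem 5.** Since $e^2-1\ge2(e-1)$, Lemmas 7 and 8(a) show that $\{(g,y):gy\notin\mathcal A^\circ\}$ has codimension at least $\nu-1$ in $G_0\times\mathcal A$. This set is isomorphic to $G_0\times(\mathcal A\setminus\mathcal A^\circ)$.

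Thus $\mathcal A^\circ$ is the complement in a vector space of a closed algebraic set of real codimension at least $2\nu-2$. By general position it is $(2\nu-4)$-connected. In particular it is nonempty, and so is $P$, by Lemma 6.

In the same way, Lemmas 7 and 8(b) show that for each $x\in P$ the set
$$\{(g,h)\in G_0\times\Gamma:\ ghx\notin P^\circ\}$$
has real codimension at least $2\nu-2$.

Let $f:S^d\to P$ be continuous, with $d\le2\nu-4$. By triangulation of semialgebraic sets [BCR] and simplicial approximation, we may assume that $f$ is semialgebraic. By (6) and (7), the set
$$\{(u,g,h)\in S^d\times G_0\times\Gamma:\ ghf(u)\notin P^\circ\}$$
is semialgebraic. Its dimension is at most $d+\dim_{\mathbb R}(G_0\times\Gamma)-(2\nu-2)$, so it does not project onto $G_0\times\Gamma$.

Hence some translate $ghf$ takes values in $P^\circ$. It is homotopic to $f$, because $G_0\times\Gamma$ is connected. By Lemma 6 it is homotopic to a map that factors through $\mathcal A^\circ$. It is therefore null-homotopic. ∎

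## 5. Proofs of Theorems 1 and 2

The space $P$ is the homotopy fibre of the classifying map of the principal bundle of §3. By Theorem 5, that map is $(2\nu-3)$-connected. This proves Theorem 2, the case $k_0=k_1=0$ being trivial. It also proves all of Theorem 1 except optimality.

For optimality, let $\mathcal V=P_{N,k}\times_{GL_k}\mathbb C^k$. On $\mathcal H_{N,k}\times\mathbb P^2$, with homogeneous coordinates $[z:\lambda:w]$, consider the monad
$$\mathcal V(-1)\xrightarrow{\ (z-w\alpha,\ \lambda-w\gamma,\ wa)\ }\mathcal V\oplus\mathcal V\oplus\mathbb C^N\xrightarrow{\ (w\gamma-\lambda,\ z-w\alpha,\ wb)\ }\mathcal V(1).$$
It is a complex by (1). By (2) and the nilpotence of $\gamma$, the first map is everywhere injective and the second is everywhere surjective. So its cohomology $\mathcal E$ is a vector bundle of rank $N$.

Let $u$ be the hyperplane class, so that $u^3=0$. Then
$$\operatorname{ch}\mathcal E=N+(2-e^u-e^{-u})\operatorname{ch}\mathcal V=N-u^2\operatorname{ch}\mathcal V .$$
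All products of positive-degree components of $\operatorname{ch}\mathcal E$ vanish. Newton's identities therefore give
$$0=c_{N+1}(\mathcal E)=\pm N!\,u^2\operatorname{ch}_{N-1}\mathcal V .$$

So the nonzero class $\operatorname{ch}_{N-1}\in H^{2N-2}(BU(k);\mathbb Q)$ pulls back to zero on $\mathcal H_{N,k}$. If $P_{N,k}$ were $(2N-3)$-connected, pullback would be injective in this degree. Hence it is not. ∎

## 6. Proof of Theorem 3

Write $M=G/K$, where $G$ is compact and simply connected and $K=G^\sigma$ is the connected fixed group of an involution $\sigma$. If $M$ is a group, take $G=M\times M$. Fix a faithful representation $G\subset SU(N)$.

The Cartan map $gK\mapsto\sigma(g)g^{-1}$ is a totally geodesic homothetic embedding onto the identity component of $\{g:\sigma(g)=g^{-1}\}$. By (A), energies take discrete values, so the conditions in the theorem are necessary.

For sufficiency we may assume that the maps are based, since $G$ is connected. We may also assume $M\ne\mathbb CP^n$, by [GO, Cr] for $n\ge2$ and by connectedness of the spaces of rational functions for $n=1$.

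### 6.1 The twisted model

The involution $F(\lambda)\mapsto\sigma F(-\lambda)$ acts on loops in $G_{\mathbb C}$, and hence on the lattices $FL_0$ with $F\in G_{\mathbb C}(\mathbb C((\lambda)))$. Call the fixed loops *twisted*. Let $X\subset Gr(H)$ be the set of fixed lattices of this form, with $r$ large.

By the Iwasawa decomposition [PS, Ch. 8], each such lattice is represented by a Laurent polynomial loop in $G$. The condition $\sigma(\varphi)=\varphi^{-1}$ is equivalent to $\sigma\Phi_{-\lambda}=\Phi_\lambda\varphi^{-1}$. So, as in §3, (A) identifies based harmonic maps into $M$ with based horizontal curves in $X$.

Let $\Pi$ be the group of twisted elements of $G_{\mathbb C}(\mathbb C[\lambda]/\lambda^{2r})$. It is an extension of $K_{\mathbb C}$ by a unipotent group, so it is connected. It acts on $X$ and on based horizontal curves. Put
$$\Theta=\{W\in X:\ W\cap H_-\neq0\}.$$
This set is closed in $X$ and $K_{\mathbb C}$-invariant.

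**Lemma 9.** *(a) If $W$ is a point of a based horizontal curve in $X$, then $\Pi W\not\subset\Theta$.*

*(b) Each $W\in X\setminus\Theta$ equals $gL_0$ for a twisted $G_{\mathbb C}$-valued loop $g=I+\sum_{j=1}^r\lambda^{-j}g_j$ that depends continuously on $W$.*

*Proof.* (a) Write $\varphi(z)=\sigma(g)g^{-1}$. Then $F=\Phi(z)g$ is twisted and $W=FL_0$.

The group $\mathcal L$ of smooth twisted loops in $G_{\mathbb C}$ is connected, because $G$ is simply connected. Let $\mathcal L^+$ consist of the loops that extend holomorphically to the unit disc. Let $\mathcal L^-$ consist of those that extend to its exterior with value $I$ at $\infty$.

By the Birkhoff theorem [PS, DPW], $\mathcal L^+\mathcal L^-$ is open and dense in $\mathcal L$. It therefore meets $F\mathcal L^+\mathcal L^-$. This gives $F=p_1np_2$ with $p_1,p_2\in\mathcal L^+$ and $n\in\mathcal L^-$. Then $p_1^{-1}W=nL_0\notin\Theta$.

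(b) Write $W=\Phi L_0$ with $\Phi$ a loop in $G$. Since $W$ is transverse to $H_-$, there is a Birkhoff factorisation $\Phi=gp$ in $GL_N$ [PS, Ch. 8]. Here $g^{\pm1}$ are polynomial in $\lambda^{-1}$, $g(\infty)=I$, and $p^{\pm1}$ are polynomial in $\lambda$. The vector $gv$ is the unique element of $W$ in $v+H_-$. This gives the degree bound, uniqueness and continuity.

The maps $g^{-1}G_{\mathbb C}$ and $pG_{\mathbb C}$ agree on $\mathbb C^*$, so they define a holomorphic map $\mathbb P^1\to GL_N/G_{\mathbb C}$. The target is affine because $G_{\mathbb C}$ is reductive, so the map is constant. Thus $g$ takes values in $G_{\mathbb C}$. By uniqueness, $g$ is twisted. ∎

### 6.2 A flow

Let $\mathfrak g_j$ be the $(-1)^j$-eigenspace of $\sigma$ on $\mathfrak g_{\mathbb C}$. We use Kac's description of involutions [Kac, Theorems 7.4, 8.5 and 8.6].

The algebra $\bigoplus_j\lambda^j\mathfrak g_j$ is the derived algebra, modulo its centre, of an affine Kac–Moody algebra. Its Chevalley generators $e_i,f_i$ can be chosen to be weight vectors for a maximal torus of $K$. There is a set $S$ of nodes with the following properties.

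- For $i\in S$ we have $e_i\in\lambda\mathfrak g_1$ and $f_i\in\lambda^{-1}\mathfrak g_1$. For $i\notin S$ we have $e_i,f_i\in\mathfrak g_0$.
- If $M$ is not Hermitian, then $|S|=1$.
- If $M$ is Hermitian, then $S$ consists of two nodes with label 1 in an untwisted diagram. One of the two vectors $\lambda f_i$ has type $(1,0)$ and the other has type $(0,1)$.

In an untwisted affine diagram, two nodes with label 1 are adjacent only in type $A_n^{(1)}$, and then $M=\mathbb CP^n$. We have excluded this case. So the copies of $\mathfrak{sl}_2$ indexed by $S$ commute.

They integrate to an action of $SL_2^{\,S}$ by twisted Laurent polynomial loops. The orbit of $L_0$ is
$$Y\cong(\mathbb P^1)^S,$$
and $Y\subset X$ for large $r$. Every holomorphic curve in $Y$ is horizontal, because elements of these subalgebras have at most a simple pole at $\lambda=0$. Let
$$Q=\exp\Big(\sum_{i\in S}\mathbb Ce_i\Big)\subset\Pi .$$

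The simple roots are linearly independent. So there are $c\in\mathbb R$ and $\zeta\in\sqrt{-1}\,\mathfrak k$ such that conjugation by the operator
$$(\kappa_sw)(\lambda)=s^\zeta w(s^{c}\lambda),\qquad s>0,$$
fixes $e_i$ and $f_i$ for $i\in S$, and multiplies $f_i$ by $s$ for $i\notin S$. The operators $\kappa_s$ preserve $X$, the base point and horizontality. They commute with $Q$.

Put $Z=\bigcap_{u\in Q}u\Theta$.

**Lemma 10.** *The map $(s,W)\mapsto\kappa_sW$ extends continuously to $[0,1]\times(X\setminus Z)$. At $s=0$ it takes values in $Y$.*

*Proof.* First let $W=gL_0\notin\Theta$, with $g$ as in Lemma 9(b). Each coefficient of the formal series $\log g$ is a polynomial in $g_1,\dots,g_r$.

Each term of $\log g$ lies in $\bigoplus_{j<0}\lambda^j\mathfrak g_j$, which is contained in the algebra generated by all the $f_i$. On that algebra, conjugation by $\kappa_s$ acts by non-negative integer powers of $s$. The fixed part is $\sum_{i\in S}\mathbb Cf_i$, since these $f_i$ commute.

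So $\kappa_sg\kappa_s^{-1}$ extends continuously in $(s,W)$ to $s=0$, with value in $\exp(\sum_{i\in S}\mathbb Cf_i)$. This proves the claim on $X\setminus\Theta$.

Since $Q$ commutes with $\kappa_s$ and preserves $Y$, the claim also holds on each open set $u(X\setminus\Theta)$ with $u\in Q$. These sets cover $X\setminus Z$. ∎

**Lemma 11.** *If $W$ is a point of a based horizontal curve in $X$, then $D_Z=\{h\in\Pi:hW\in Z\}$ has codimension at least 2 in $\Pi$.*

*Proof.* The set $D_\Theta=\{h\in\Pi:hW\in\Theta\}$ is Zariski closed, and it is a proper subset by Lemma 9(a). It is invariant under left multiplication by $K_{\mathbb C}$. Its closed subset $D_Z$ is invariant under left multiplication by $Q$.

Suppose $D_Z$ has an irreducible component $D$ of codimension 1. Then $D$ is also a component of $D_\Theta$. A connected group preserves each component of an invariant closed set, so both $Q$ and $K_{\mathbb C}$ preserve $D$.

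These two groups generate $\Pi$, because $\mathfrak g_0$ and the $e_i$ with $i\in S$ generate its Lie algebra. Hence $D=\Pi$, a contradiction. ∎

### 6.3 Conclusion

Let $W$ be a based horizontal curve in $X$. By Lemma 11, the algebraic set $\{(z,h)\in\mathbb P^1\times\Pi:hW(z)\in Z\}$ has dimension less than $\dim\Pi$. So some translate $hW$ misses $Z$. It is joined to $W$ by a path, since $\Pi$ is connected.

By Lemma 10, $\kappa_shW$ converges uniformly on $\mathbb P^1$ as $s\to0$. The limit is therefore a based holomorphic curve in $Y$.

Based rational functions of a given degree form a connected space. So based curves in $Y$ of a given multidegree $(k_i)_{i\in S}$ form a connected space. It remains to recover the multidegree from the energy and the homotopy class.

The energy is $\sum k_iE_i$, where $E_i>0$ is the energy of the $i$-th factor of $Y$. This settles the case $|S|=1$.

In the Hermitian case, the homotopy class is $\sum k_in_i\in\pi_2(M)=\mathbb Z$, where $n_i$ is the class of the $i$-th factor. That factor maps to an $SU(2)$-orbit in $M$, with $\partial_z$ at the base point sent to a nonzero multiple of $\lambda f_i$. So one factor is holomorphic and the other is antiholomorphic, and the two $n_i$ have opposite signs. The linear forms $\sum k_iE_i$ and $\sum k_in_i$ are thus independent, and they determine $(k_i)$. ∎

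## 7. Proof of Theorem 4

### The lower bound

Let $W$ be a horizontal curve of degree $k$ and uniton number $n$. The smallest constant lattice containing every $W(z)$ is $L=\sum_zW(z)$. So $n$ is the least integer with $\lambda^nL\subset W(z)$ for all $z$.

After multiplying by a constant loop, we may assume $L=L_0$. Regard $W$ as a subbundle, with first Chern number $-k$, of the trivial bundle with fibre $L_0/\lambda^nL_0$.

We pass to the associated graded object, as in [BG]. Let $\mathcal W_i$ be the sheaf of sections of $W$ divisible by $\lambda^{i-1}$. For $1\le i\le n$, the coefficient of $\lambda^{i-1}$ embeds $\mathcal W_i/\mathcal W_{i+1}$ in $\mathcal O^N$. Let $E_i$ be the subbundle obtained by saturating the image. Saturation can only increase $c_1$, so
$$k\ge-\sum_{i=1}^nc_1(E_i).\tag{10}$$

These subbundles have three properties.

- $E_i+\partial_zE_i\subset E_{i+1}$ for $i<n$, because $W$ is invariant under $\lambda$ and $\lambda\partial_z$.
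- The fibres of $E_1$ span $\mathbb C^N$, because $L=L_0$.
- $E_n\ne\mathcal O^N$. Otherwise $\lambda^{n-1}L_0\subset W(z)$ for generic $z$, hence for all $z$, contradicting minimality of $n$.

If $E_i=E_{i+1}$ for some $i<n$, then $E_i$ is constant and contains $E_1$. It is then all of $\mathcal O^N$, which is impossible. So the flag is strict, and
$$\operatorname{corank}E_i\ge n+1-i .$$

Write the annihilator of $E_i$ as $\bigoplus_j\mathcal O(-a_j)$. It has $\operatorname{corank}E_i$ summands, and $\sum_j a_j=-c_1(E_i)$.

We claim that every $a_j\ge i$. Otherwise some nonzero polynomial covector $t(z)$ of degree $d\le i-1$ annihilates $E_i$. If a covector annihilates $E_l$ with $l\ge2$, its derivative annihilates $E_{l-1}$. So the nonzero constant covector $t^{(d)}$ annihilates $E_{i-d}\supset E_1$. This contradicts the second property.

Hence $-c_1(E_i)\ge i(n+1-i)$, and (10) gives
$$k\ge\sum_{i=1}^ni(n+1-i)=\frac{n(n+1)(n+2)}6=:k_{\min}.$$

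### Existence

The inclusion $U(n+1)\subset U(N)$ preserves energy. It also preserves the uniton number, which is the least $n$ with $\lambda^nW(z)\subset W(z')$ for all $z,z'$. So we may take $N=n+1$.

For $n=1$, use rational maps of degree $k$ into $\mathbb CP^1\subset U(2)$.

For $n\ge2$, let $v=(1,z,\dots,z^n/n!)$ and let $f$ be a polynomial. Let $W(z)$ be spanned, modulo $\lambda^nL_0$, by
$$v+\lambda^{n-1}f\,v^{(n)}\qquad\text{and}\qquad\lambda^iv^{(j)}\quad(1\le i\le n-1,\ 0\le j\le i).$$
This family is invariant under $\lambda$ and $\lambda\partial_z$, and it extends holomorphically over $z=\infty$. By Nakayama's lemma, $\sum_zW(z)=L_0$. Also $\lambda^{n-1}v^{(n)}\notin W(z)$ for finite $z$. So the uniton number is $n$.

The Plücker vector of $W$ is $\omega_0+f\omega_1$, where $\omega_0$ and $\omega_1$ lie in different summands of the exterior power. Each wedge $v\wedge\dots\wedge v^{(i-1)}$ is a polynomial of degree $i(n+1-i)$ with no zeros.

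The vector $\omega_0$ is the product of these wedges for $1\le i\le n$. It has degree $k_{\min}$ and no zeros. In $\omega_1$, the factor with $i=1$ is omitted and the factor with $i=n$ is replaced by the constant $v\wedge\dots\wedge v^{(n)}$. So $\omega_1$ has degree $k_{\min}-2n$.

Taking $f=z^{2n+l}$ gives $\deg W=k_{\min}+l$ for each $l\ge0$. Multiplying by a constant loop makes $W$ based, and (A) then gives the required harmonic map. ∎
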